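\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Det}{\operatorname{Det}}
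\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\GG}{\mathsf G}
\newcommand{\WW}{\mathsf W}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\ee}{\boldsymbol e}
\title[Chern forms of hyperk\"ahler manifolds]{Failure of pointwise positivity for the Chern forms of compact hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X$ be a compact irreducible hyperk\"ahler manifold of complex dimension
$2n$. Beckmann and Song, extending questions of Oberdieck, Song and Voisin,
conjectured that monomials in the classes $c_{2k}$, and monomials in the
classes $(-1)^k\ch_{2k}$, have positive Fujiki constants. They predicted that
this positivity holds at every point of $X$. We disprove the pointwise
prediction for every $n\geq3$. There is a hyperk\"ahler metric on a
generalized Kummer variety for which it fails for $c_{2k}$, $3\leq k\leq n$,
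and for $(-1)^k\ch_{2k}$, $2\leq k\leq n$. In particular the Gauss--Bonnet
integrand of a compact hyperk\"ahler manifold can change sign. The integrated
conjecture is not decided here. The proof determines the first-order term of
the Ricci-flat metric near the flat orbifold limit, without gluing, and then
evaluates the resulting Chern forms as polynomials attached to weighted graphs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The positivity problem}
Let $X$ be a compact irreducible hyperk\"ahler manifold of complex dimension
$2n$, with Beauville--Bogomolov form $q$. A characteristic class
$\gamma\in H^{4k}(X,\R)$ has a \emph{Fujiki constant} $C(\gamma)$, defined by
\[
 \int_X\gamma\,\beta^{2n-2k}=C(\gamma)\,q(\beta)^{n-k}
 \qquad\text{for all }\beta\in H^2(X,\R).
\]
For $k=n$ this is a Chern number. Oberdieck, Song and Voisin asked whether
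the monomials
\begin{equation}\label{eq:monomials}
 c_{2k_1}\cdots c_{2k_r}\qquad\text{and}\qquad
 (-1)^k\ch_{2k_1}\cdots\ch_{2k_r},\qquad k=k_1+\cdots+k_r,
\end{equation}
have positive integrals when $k=n$ \cite[Questions~4.7 and~4.8]{OSV}; for the
first family see also \cite{Jiang}. Beckmann and Song \cite{BS} conjectured
that they have positive Fujiki constants for all $k\leq n$. The case of
$\ch_4$ is of particular interest, because $C(\ch_4)>0$ is the hypothesis
under which $b_2(X)$ is bounded in \cite{BS,Sawon}.

Beckmann and Song also proposed a reason for these signs: they expect the
positivity ``to hold pointwise and to be of local nature''. A Ricci-flat
K\"ahler form $\omega$ on $X$ gives a Chern--Weil form $\gamma(\omega)$, and we
call the function
\begin{equation}\label{eq:density}
 \gamma[\omega]=\frac{\gamma(\omega)\wedge\omega^{2n-2k}}{\omega^{2n}}
\end{equation}
the \emph{density} of $\gamma$. Its integral is a positive multiple of
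$C(\gamma)$. Let $\sigma$ be the holomorphic symplectic form. The form
$\gamma(\omega)$ is invariant under the group $Sp(1)$ that rotates the complex
structures, so using $(\sigma\bar\sigma)^{n-k}$ in place of $\omega^{2n-2k}$
only multiplies \eqref{eq:density} by a positive constant. We read the
prediction in the following weak form.

\begin{conjecture}[Pointwise positivity, \cite{BS}]\label{conj:BS}
For every monomial $\gamma$ in \eqref{eq:monomials} with $k\leq n$ and every
Ricci-flat K\"ahler form $\omega$ on $X$, the density $\gamma[\omega]$ is
nonnegative on $X$.
\end{conjecture}

Table~\ref{tab:known} lists the main evidence. Only its first row is a
pointwise statement: $c_2[\omega]$ is a positive multiple of the squared norm
of the curvature.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
class & manifolds & positivity & reference\\
\midrule
$c_2$ & all & pointwise & classical\\
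$\td^{1/2}$ in top degree & all & integrated & \cite{HS}\\
$\td_{2k}$ & all & integrated & \cite{Jiang}\\
$(-1)^n\ch_{2k_1}\cdots\ch_{2k_r}$, $k=n$ & Kummer type & integrated &
 \cite[Proposition~3.7]{OSV}\\
$c_{2k_1}\cdots c_{2k_r}$, $k=n$ small & $K3^{[n]}$, Kummer type & integrated &
 \cite{EGL,NW}\\
\bottomrule
\end{tabular}
\medskip
\caption{Known positivity results related to Conjecture~\ref{conj:BS}.}
\label{tab:known}
\end{table}

We show that Conjecture~\ref{conj:BS} is false, already for single Chern
classes and single Chern characters. Write $K_n(A)$ for the generalized Kummer
variety of dimension $2n$ of an abelian surface $A$.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there are an abelian surface $A$ and a Ricci-flat K\"ahler
form $\omega$ on $K_n(A)$ such that each of the densities
\[
 c_{2k}[\omega]\quad(3\leq k\leq n),\qquad\qquad
 (-1)^k\ch_{2k}[\omega]\quad(2\leq k\leq n)
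\]
is negative at some point.
\end{theorem}

The top Chern form of a K\"ahler metric is its Gauss--Bonnet integrand, and
$K_n(A)$ has positive Euler characteristic \cite{GS}. This gives the following.

\begin{corollary}\label{cor:GB}
In every real dimension $4n\geq12$ there is a compact Riemannian manifold with
holonomy $Sp(n)$ whose Gauss--Bonnet integrand changes sign.
\end{corollary}

\begin{remark}[On the scope of the statement]
Theorem~\ref{thm:main} concerns densities, not their integrals. On $K_n(A)$
the integrals of $c_{2n}$ and of $(-1)^n\ch_{2n}$ are known to be positive.
The theorem shows that these signs come from cancellation between different
parts of the manifold, so that no inequality on the curvature tensor at a
single point can explain them. The closest precedent known to us is Geroch's
example \cite{Geroch} of a curvature tensor with positive sectional curvature
and negative Gauss--Bonnet integrand.
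\end{remark}

\subsection{The main obstacle}
An algebraic counterexample at one point would not disprove
Conjecture~\ref{conj:BS}, which concerns compact manifolds. The metrics on
these come from Yau's theorem \cite{Yau} and are not explicit.

We work near a limit in which they become flat. The variety $K_n(A)$ resolves
the flat orbifold $T/S_{n+1}$, where $T\subset A^{n+1}$ is the kernel of the
sum map. When the exceptional divisor shrinks, the metric converges to the
flat one away from that divisor \cite{Tosatti,CT}. The curvature then tends to
zero, so the sign of a density depends on the first correction to the limit.

For the Kummer surface, $n=1$, the Eguchi--Hanson gluing construction
\cite{Donaldson} suggests that this correction is the Green's function of $A$;
see \cite{KTZ} for an expansion about the orbifold limit in the physics
literature. For $n\geq2$ the singular strata of $T/S_{n+1}$ meet, and gluing
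calls for the quasi-asymptotically locally Euclidean spaces of Joyce
\cite{Joyce}. We avoid gluing. The hyperk\"ahler condition makes the K\"ahler
potential almost subharmonic on every quaternionic line, that is, almost
plurisubharmonic in the sense of Alesker \cite{Alesker}. This property is
rigid enough to identify the correction. Theorem~\ref{thm:asymptotics} states
that the Ricci-flat form is
\begin{equation}\label{eq:intro-expansion}
 \omega_0-\varepsilon\kappa\,\ddb\sum_{i<j}G(x_i-x_j)+o(\varepsilon),
\end{equation}
where $\omega_0$ is flat, $G$ is the Green's function of $A$, $\kappa>0$ is an
explicit constant and $\varepsilon\to0$.

\subsection{How a negative value arises in dimension six}
Let $n=3$, so that a general point of $K_3(A)$ is a set of four points
$x_0,\dots,x_3$ of $A$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{The curvature is a sum over pairs.} If the differences $x_i-x_j$
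are fixed by a suitable rotation, the pair $\{i,j\}$ contributes to the
curvature of \eqref{eq:intro-expansion} through one real number
$\lambda_{ij}$.
\item \emph{The top Chern form is a square plus one monomial.} Up to a
positive factor it equals
\[
 27K(\lambda)^2+72\prod_{i<j}\lambda_{ij},
\]
where $K$ is the sum over the spanning trees of the complete graph on four
vertices of the product of the edge weights.
\item \emph{The square can be made to vanish.} On a suitable torus the
weights take both signs. We can give the three edges of a triangle the weight
$a>0$ and the other three edges the weight $-3a$. Then $K=0$ and the monomial
is negative.
\end{enumerate}

\subsection{Outline of the proof}
There are four steps. The first is analytic and the others are explicit
calculations.

\medskip\noindent
\textbf{Step 1: the first-order term (Section~\ref{sec:metric}).}
The rescaled potentials are compact in $L^1$. Every limit has quaternionic
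Hessian equal to a constant plus a measure on the diagonals, and this forces
it to be a sum of Green's functions (Lemma~\ref{lem:support}).

\medskip\noindent
\textbf{Step 2: a model curvature (Section~\ref{sec:model}).}
We let one factor of $A$ grow, so that $A$ approaches $\C\times E$ with $E$ the
hexagonal elliptic curve. It then suffices to find finite subsets of
$\C\times E$ at which an explicit constant form is negative
(Proposition~\ref{prop:transfer}).

\medskip\noindent
\textbf{Step 3: Chern classes (Section~\ref{sec:chern}).}
The top Chern form of the model is a hyperdeterminant. We compute it for four
points and add further points one at a time.

\medskip\noindent
\textbf{Step 4: Chern characters (Section~\ref{sec:character}).}
For $\ch_4$ we use four points with equal weights. For $\ch_{2k}$ with
$k\geq3$ we use a large polygon, for which the form is a sum over closed
walks.

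\medskip
Section~\ref{sec:proof} completes the proof. Section~\ref{sec:checks} compares
the formulas with each other and discusses complex dimension four.

\subsection{Notation}
\begin{itemize}[leftmargin=1.6em,itemsep=2pt]
\item $x=(z,w)$ is a point of $\C^2$, with $|x|^2=|z|^2+|w|^2$. The flat forms
are $i(dz\wedge d\bar z+dw\wedge d\bar w)$ and $dz\wedge dw$, and
$J(z,w)=(\bar w,-\bar z)$.
\item $U_m\subset\R^{m+1}$ is the hyperplane of vectors with coordinate sum
zero, and $V_m=\C^2\otimes_\R U_m$. The space $V_m$ inherits a Hermitian
product $h_0$, flat forms $\omega_0$ and $\sigma_0$, and the antilinear
isometry $J$. They satisfy $\sigma_0(u,v)=h_0(u,Jv)$. A \emph{quaternionic
subspace} is a complex subspace stable under $J$, and $\HH v=\C v+\C Jv$.
\item An \emph{edge} is a pair $e=\{i,j\}\subset\{0,\dots,m\}$. Its root is
$\alpha_e=\pm(\epsilon_i-\epsilon_j)\in U_m$, and correspondingly
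$x_e=\pm(x_i-x_j)$. We put $P_e=\alpha_e\alpha_e^{\mathsf T}$. No result
depends on the signs chosen.
\item $\tau_1,\tau_2,\tau_3$ are the Pauli matrices, with $\tau_3$ diagonal.
\end{itemize}

\section{The metric near the orbifold limit}\label{sec:metric}

\subsection{The setting}
Fix $n\geq2$ and an abelian surface $A=\C^2/\Lambda$ whose flat K\"ahler class
is an ample real divisor class. A product of elliptic curves with a product
metric is an example. Put
\[
 T=\Bigl\{(x_0,\dots,x_n)\in A^{n+1}:\sum x_i=0\Bigr\},\qquad
 Y_e=\{x_e=0\}\subset T,\qquad\Sigma=\bigcup_eY_e,
\]
and $T^\circ=T\setminus\Sigma$. The tangent space of $T$ is $V_n$, and each
$Y_e\cong A^{n-1}$ is connected.

Let $X=K_n(A)$. The Hilbert--Chow morphism $X\to T/S_{n+1}$ identifies the
complement of its exceptional divisor $\cE$ with $T^\circ/S_{n+1}$. By
\cite{Beauville}, $X$ is simply connected, its holomorphic symplectic form
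$\sigma$ pulls back to $\sigma_0$ on $T^\circ$, and every Ricci-flat K\"ahler
metric on $X$ has holonomy $Sp(n)$ and makes $\sigma$ parallel.

The class of $\omega_0$ descends to an ample real class on $T/S_{n+1}$. Let
$\beta_0$ be its pullback to $X$. The divisor $-\cE$ is relatively ample, so
$\beta_t=\beta_0-t[\cE]$ is a K\"ahler class for small $t>0$. Let $\omega_t$ be
the Ricci-flat form in $\beta_t$. We use the same symbol for its pullback to
$T^\circ$.

We need one result on degenerations.

\begin{theorem}[\cite{Tosatti,CT}]\label{thm:CT}
Let $\beta_0$ be a nef class of positive volume on a compact Calabi--Yau
manifold, and let $\beta_t$ be a smooth path of K\"ahler classes tending to
$\beta_0$. Let $N$ be the union of the positive-dimensional subvarieties on
which $\beta_0$ has volume zero. Then the Ricci-flat forms in the classes
$\beta_t$ converge in $C^\infty_{\mathrm{loc}}$ on the complement of $N$.
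\end{theorem}

In our setting $N\subset\cE$.

Let $G$ be the Green's function of $A$. It has mean zero and satisfies
\[
 \nabla^2G=4\pi^2\Bigl(\frac1{\vol A}-\delta_0\Bigr),
\]
where $\nabla^2$ and $\vol A$ are taken for the norm $|x|$. Thus
$G=|x|^{-2}+O(1)$ near $0$. The aim of this section is the following theorem.

\begin{theorem}[First-order term]\label{thm:asymptotics}
There are numbers $\varepsilon_t>0$, tending to $0$ with $t$, and functions
$u_t$ on $T^\circ$ such that $\omega_t=\omega_0+\varepsilon_t\,\ddb u_t$ and
\[
 u_t\longrightarrow-\kappa\sum_eG(x_e)\quad\text{in }
 C^\infty_{\mathrm{loc}}(T^\circ),\qquad
 \kappa=\frac{2\vol A}{(n+1)\pi^2}.
\]
\end{theorem}

\subsection{Subharmonicity on quaternionic lines}
For a unit vector $v\in V_n$ put
\[
 \Delta_v=\tfrac14\bigl(\partial_v^2+\partial_{iv}^2+\partial_{Jv}^2
 +\partial_{iJv}^2\bigr),
\]
where $\partial_v$ is the real directional derivative. This is one quarter of
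the Laplacian along $\HH v$.

\begin{lemma}[A global potential]\label{lem:potential}
The form $\omega_t$ has integrable coefficients on $T$. There is an
$S_{n+1}$-invariant function $\varphi_t\in L^1(T)$ of mean zero, smooth on
$T^\circ$, with $\omega_t=\omega_0+\ddb\varphi_t$ as currents on $T$.
\end{lemma}
\begin{proof}
Resolve the main component of the fiber product of $X$ and $T$ over
$T/S_{n+1}$. This gives a smooth projective variety $\widetilde X$ with
morphisms $p:\widetilde X\to X$ and $r:\widetilde X\to T$, where $r$ is an
isomorphism over $T^\circ$. The current $r_*p^*\omega_t$ is closed and positive
and puts no mass on $\Sigma$. It is therefore the extension of $\omega_t$ by
integrable coefficients. Its class is $[\omega_0]-t\,r_*p^*[\cE]$. The second
term vanishes because $p^*\cE$ lies over $\Sigma$, which has complex
codimension two. The $\partial\bar\partial$-lemma gives $\varphi_t$, and
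$\varphi_t$ is invariant because it is unique.
\end{proof}

On $T^\circ$ write the Hermitian product of $\omega_t$ as
$h_t(u,v)=h_0(H_tu,v)$, with $H_t$ positive and self-adjoint.

\begin{lemma}[The hyperk\"ahler inequality]\label{lem:inequality}
There are constants $s_t=1-\varepsilon_t>0$, with $\varepsilon_t>0$ and
$\varepsilon_t\to0$, such that $\det H_t=s_t^{2n}$ and, for every unit vector
$v$,
\begin{equation}\label{eq:key}
 \Delta_v\varphi_t+2\varepsilon_t
 =h_0\bigl((H_t-s_t)^2H_t^{-1}v,\,v\bigr)\ \geq\ 0
\end{equation}
as distributions on $T$.
\end{lemma}
\begin{proof}
The antilinear operator $J_t=H_t^{-1}J$ is characterized by
$\sigma(u,v)=h_t(u,J_tv)$. It therefore comes from a parallel tensor on $X$.
The holonomy acts irreducibly, so the complex linear operator $J_t^2$ is a
constant scalar. This scalar is negative, because
$-J_t^2=H_t^{-1}(J^{-1}H_t^{-1}J)$ is a product of two positive operators.
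Writing it as $-s_t^{-2}$ with $s_t>0$, we get
\[
 J^{-1}H_tJ=s_t^2H_t^{-1}.
\]
Taking determinants gives $\det H_t=s_t^{2n}$. Hence
$s_t^{2n}=\int\beta_t^{2n}/\int\beta_0^{2n}$, which tends to $1$. On $T^\circ$
we also get
\[
 2+\Delta_v\varphi_t=h_t(v,v)+h_t(Jv,Jv)
 =h_0\bigl((H_t+s_t^2H_t^{-1})v,v\bigr).
\]
Subtracting $2s_t$ gives \eqref{eq:key} on $T^\circ$. Both sides are integrable
functions by Lemma~\ref{lem:potential}, so it holds on $T$.

Integrating \eqref{eq:key} over $T$ gives $\varepsilon_t\geq0$. If
$\varepsilon_t=0$, then $H_t=1$ and $\omega_t$ is flat, which is impossible for
holonomy $Sp(n)$.
\end{proof}

\begin{remark}
By the Fujiki relation, $s_t^2=1+t^2q(\cE)/q(\beta_0)$. So $\varepsilon_t$ has
order $t^2$. We do not use this.
\end{remark}

\subsection{Quaternionic Hessians supported on the diagonals}

\begin{lemma}[Support lemma]\label{lem:support}
Let $u\in L^1(T)$. Suppose that for every unit vector $v$ we have
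$\Delta_vu=c_v+\mu_v$, with $c_v$ a constant and $\mu_v$ a signed measure
supported on $\Sigma$. Then $u$ is a linear combination of $1$ and the
functions $G(x_e)$.
\end{lemma}
\begin{proof}
The operators $\Delta_v$ commute and annihilate constants. Hence
\begin{equation}\label{eq:commute}
 \Delta_v\mu_{v'}=\Delta_{v'}\mu_v\qquad\text{for all unit vectors }v,v'.
\end{equation}
In Steps 1 and 2 we work in a chart in which all the $\mu_v$ are supported on
an affine quaternionic subspace $Z$. Let $N$ be the orthogonal complement of
$Z$, let $y\in N$ be the normal coordinate, and let $v_N$ be the normal
component of $v$. All test functions are products of a test function $f$ on
$Z$, a polynomial in $y$, and a cutoff in $y$ that equals $1$ near $0$.

Let $N'\subset N$ be a quaternionic subspace and $Q(y)=|\pr_{N'}y|^2$. On $Z$
we have $\Delta_v(fQ)=2|\pr_{N'}v|^2f$. Testing \eqref{eq:commute} against $fQ$
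gives
\begin{equation}\label{eq:symbol}
 |\pr_{N'}v|^2\,\mu_{v'}=|\pr_{N'}v'|^2\,\mu_v .
\end{equation}

\smallskip\noindent
\emph{Step 1: quaternionic codimension at least two.} Given $v$, choose a unit
vector $v'\in N$ orthogonal to $\HH v_N$ and take $N'=\HH v'$. Then
\eqref{eq:symbol} says that $\mu_v=0$.

\smallskip\noindent
\emph{Step 2: quaternionic codimension one.} Let $v'$ be a unit normal vector
and put $\mu=\mu_{v'}$. With $N'=N$, equation \eqref{eq:symbol} gives
$\mu_v=|v_N|^2\mu$ for all $v$. Let $v''$ be a unit vector tangent to $Z$ and
put $v=(v'+v'')/\sqrt2$. Then
\[
 \Delta_v=\tfrac12\Delta_{v'}+\tfrac12\Delta_{v''}+\tfrac14B,\qquad
 B=\sum_{a\in\{1,i,J,iJ\}}\partial_{av'}\partial_{av''}.
\]
By \eqref{eq:commute} we have $\Delta_{v''}\mu=0$ and
$\Delta_v\mu=\frac12\Delta_{v'}\mu$, so $B\mu=0$. Test this against
$f\cdot\operatorname{Re}h_0(y,v')$. The result is
$\int\partial_{v''}f\,d\mu=0$. Since $v''$ and $f$ are arbitrary, $\mu$ is a
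constant multiple of Lebesgue measure on $Z$.

\smallskip\noindent
\emph{Step 3: subtracting Green's functions.} The part of $Y_e$ that lies on no
other $Y_f$ is connected. By Step~2, on this part $\mu_v$ is a single constant
times $|v_N|^2\vol_{Y_e}$. The function $G(x_e)$ satisfies the hypothesis of
the lemma, and its measures are a fixed nonzero multiple of
$|v_N|^2\vol_{Y_e}$. After subtracting a combination of these functions from
$u$, we may assume that all the $\mu_v$ are supported on the union of the
intersections $Y_e\cap Y_f$ with $e\neq f$.

Suppose that the closure $S$ of the union of their supports is nonempty.
Choose a point of $S$ that lies on as few of the $Y_e$ as possible. Near this
point, $S$ is contained in the intersection of the $Y_e$ through it. That
intersection has quaternionic codimension at least two, which contradicts
Step~1. So all the $\mu_v$ vanish. Then the Laplacian of $u$ is constant, and
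therefore $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Put $u_t=\varphi_t/\varepsilon_t$.

\smallskip\noindent
\emph{Step 1: compactness in $L^1$.} By \eqref{eq:key}, $\Delta_vu_t+2$ is a
nonnegative measure of mass $2\vol T$. Summing over a quaternionic orthonormal
basis, we see that the Laplacians of the $u_t$ are measures of bounded total
variation. Each $u_t$ is the convolution of its Laplacian with a fixed
integrable function, so the family $u_t$ is relatively compact in $L^1(T)$. In
particular $\varphi_t\to0$ in $L^1$. The limit in Theorem~\ref{thm:CT} is
therefore $\omega_0$, that is, $H_t\to1$ in $C^\infty_{\mathrm{loc}}(T^\circ)$.

\smallskip\noindent
\emph{Step 2: local estimates.} Integrate the derivative of $\log\det$ along
the segment from $1$ to $H_t$. The equation $\det H_t=s_t^{2n}$ becomes
\[
 \tr\bigl(a_t\,\partial\bar\partial u_t\bigr)
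 =\frac{2n\log s_t}{\varepsilon_t},\qquad
 a_t=\int_0^1\bigl(1+\theta(H_t-1)\bigr)^{-1}d\theta .
\]
This is a linear elliptic equation for $u_t$. Its coefficients converge
smoothly to constants on compact subsets of $T^\circ$, and its right-hand side
tends to $-2n$. The local maximum principle \cite[Theorem~9.20]{GT} and the
interior Schauder estimates turn the $L^1$ bound into bounds for all
derivatives of $u_t$ on compact subsets of $T^\circ$.

\smallskip\noindent
\emph{Step 3: the limit.} Let $u$ be the $L^1$ limit of a sequence of the
$u_t$ with $t\to0$. By Step~2 the convergence holds in
$C^\infty_{\mathrm{loc}}(T^\circ)$. On compact subsets of $T^\circ$ we have
$H_t-s_t=O(\varepsilon_t)$, so the right-hand side of \eqref{eq:key} is
$O(\varepsilon_t^2)$ there. Hence each $\Delta_vu+2$ is a nonnegative measure
supported on $\Sigma$, and Lemma~\ref{lem:support} applies.

The function $u$ is invariant under $S_{n+1}$ and has mean zero. So
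$u=-\kappa\sum_eG(x_e)$ for some constant $\kappa$. Write
$v=(v_0,\dots,v_n)$. On $T^\circ$,
\[
 -2=\Delta_vu=-\frac{\kappa\pi^2}{\vol A}\sum_{i<j}|v_i-v_j|^2
 =-\frac{\kappa\pi^2(n+1)}{\vol A}.
\]
This determines $\kappa$. All sequences have the same limit, so the whole
family converges.
\end{proof}

\section{The model curvature}\label{sec:model}

\subsection{Passing to $\C\times E$}
Let $\zeta=e^{2\pi i/3}$, $\Lambda_0=\Z[\zeta]$ and $E=\C/\Lambda_0$. For $R>0$
put
\[
 A_R=(\C/R\Lambda_0)\times E,
\]
with the product metric. For a function $f$ on $\C^2$, let $\partial^4f$ denote
the tensor of derivatives $f_{p\bar qr\bar s}$, where $p,q,r,s\in\{z,w\}$. For
nonzero $x\in\C\times E$ define
\begin{equation}\label{eq:GG}
 \GG(x)=\sum_{\gamma\in\Lambda_0}\partial^4|x+(0,\gamma)|^{-2}.
\end{equation}
The terms are $O(|x+(0,\gamma)|^{-6})$. So the sum converges, and
$\GG(z,w)\to0$ as $|z|\to\infty$.

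\begin{lemma}\label{lem:lattice}
Let $G_R$ be the Green's function of $A_R$. Then $\partial^4G_R(x)\to\GG(x)$
as $R\to\infty$, for each nonzero $x\in\C\times E$.
\end{lemma}
\begin{proof}
The sum of the distributions $\partial^4|x+\gamma|^{-2}$ over the full lattice
of $A_R$ converges, since $6>4$. It is periodic and has the same Laplacian as
$\partial^4G_R$. Its mean is zero, because the pairing of $\partial^4|x|^{-2}$
with a cutoff function of scale $r$ is $O(r^{-2})$. So the sum equals
$\partial^4G_R$. The terms that do not occur in \eqref{eq:GG} have a sum that
tends to zero with $1/R$.
\end{proof}

\begin{definition}[Model curvature]\label{def:model}
A \emph{configuration} is a tuple $\xx=(x_0,\dots,x_m)$ of distinct points of
$\C\times E$. Its \emph{model curvature} is the following constant
$(1,1)$-form on $V_m$, with values in the endomorphisms of $V_m$:
\[
 \Theta_{\xx}=\sum_eF_e\otimes P_e,\qquad
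 (F_e)_{pq}=\sum_{r,s}\GG(x_e)_{p\bar qr\bar s}\;i\,dx_e^r\wedge d\bar x_e^s .
\]
For an invariant polynomial $\gamma$ of degree $2k\leq2m$ put
\[
 \gamma[\xx]=\gamma(\Theta_{\xx})\wedge\omega_0^{2m-2k}/\omega_0^{2m}.
\]
Here $c_{2k}(\Theta)$ is the component of degree $2k$ of $\det(1+\Theta)$, and
$\ch_{2k}(\Theta)=\tr\Theta^{2k}/(2k)!$.
\end{definition}

\begin{proposition}[From configurations to compact manifolds]\label{prop:transfer}
Let $\gamma$ be $c_{2k}$ or $(-1)^k\ch_{2k}$, and let $1\leq k\leq m\leq n$.
Suppose that $\gamma[\xx]<0$ for a configuration of $m+1$ points. Then for all
large $R$ there is $t_R>0$ such that, for $0<t<t_R$, the density
$\gamma[\omega_t]$ is negative at some point of $K_n(A_R)$.
\end{proposition}
\begin{proof}
Add $n-m$ points, and let their $z$-distances from each other and from $\xx$
tend to infinity. The model curvature tends to $\Theta_{\xx}\oplus0$ on the
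orthogonal sum $V_n=V_m\oplus V_m^\perp$. The density of $\gamma$ for this form
is a positive multiple of $\gamma[\xx]$. So we may assume that $m=n$.

Translate $\xx$ so that the sum of its points is zero. For large $R$ it then
defines a point of $T^\circ$ for the surface $A_R$. The curvature of a K\"ahler
metric is
\[
 -\partial_r\partial_{\bar s}h_{p\bar q}
 +\sum_{a,b}h^{a\bar b}\,\partial_rh_{p\bar b}\,\partial_{\bar s}h_{a\bar q}.
\]
For $\omega_t$ the second term is $O(\varepsilon_t^2)$ at $\xx$, by
Theorem~\ref{thm:asymptotics}. The first term, divided by
$\kappa\varepsilon_t$, tends to the tensor of fourth derivatives of
$\sum_eG_R(x_e)$. Hence $(2\pi/\kappa\varepsilon_t)^{2k}\gamma[\omega_t](\xx)$
tends to the number defined like $\gamma[\xx]$, with $\partial^4G_R$ in place
of $\GG$. For large $R$ this number is negative, by Lemma~\ref{lem:lattice}.
\end{proof}

\subsection{Axial configurations}
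Put $w_0=1/(1-\zeta)$. The fixed points of multiplication by $\zeta$ on $E$
form the subgroup $\{0,w_0,-w_0\}$. We call $(z,w)\in\C\times E$ \emph{axial}
if $z=0$ or $w\in\{0,\pm w_0\}$. A configuration is axial if all its
differences are. Define
\[
 \WW_{pqrs}=\sum_{a=1}^3b_a\,(\tau_a)_{pq}(\tau_a)_{rs},\qquad
 (b_1,b_2,b_3)=\bigl(-\tfrac12,-\tfrac12,1\bigr).
\]
The nonzero entries of $\WW$ are
\begin{equation}\label{eq:W}
 \WW_{1111}=\WW_{2222}=1,\qquad
 \WW_{1122}=\WW_{2211}=\WW_{1221}=\WW_{2112}=-1.
\end{equation}

\begin{lemma}[The weight function]\label{lem:weight}
Let $\ell=\GG_{z\bar zz\bar z}$. The function $\ell(z,w)$ depends only on $|z|$
and $w$, and it is invariant under $w\mapsto-w$ and $w\mapsto\zeta w$.
Moreover:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\GG(x)=\ell(x)\WW$ at every nonzero axial point $x$;
\item $\ell(0,w)>0$ for $w\neq0$;
\item $\ell(z,0)$ is positive and decreasing in $|z|$, and it tends to $+\infty$
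as $z\to0$;
\item there are constants $c,\varrho>0$ such that, as $|z|\to\infty$,
\[
 \ell(z,0)\sim c\,|z|^{-1/2}e^{-\varrho|z|},\qquad
 \ell(z,\pm w_0)\sim-\tfrac12\,\ell(z,0).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating gives
\[
 \ell(z,w)=4\sum_{\gamma\in\Lambda_0}
 \frac{|z|^4-4|z|^2|w+\gamma|^2+|w+\gamma|^4}{(|z|^2+|w+\gamma|^2)^5}.
\]
This proves the symmetries, part (b), and the limit in (c).

An axial point is fixed by one of the maps $z\mapsto\zeta z$ and
$w\mapsto\zeta w$. Each of them multiplies a component of $\GG$ by
$\zeta^{\pm d}$, where $d\in[-2,2]$ is the number of indices $w$ minus the
number of indices $\bar w$. So only components with $d=0$ can be nonzero.
Since $|x|^{-2}$ is harmonic, these satisfy
$\GG_{z\bar zz\bar z}=-\GG_{z\bar zw\bar w}=\GG_{w\bar ww\bar w}$. Comparing
with \eqref{eq:W} gives (a).

For $z\neq0$ we apply Poisson summation in $w$. The Fourier transform of
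$(|z|^2+|w|^2)^{-1}$ at $\xi\neq0$ is $2\pi K_0(|\xi||z|)$, where $K_0$ is the
modified Bessel function. The operator $(\partial_z\partial_{\bar z})^2$
multiplies this by $|\xi|^4/16$. The mode $\xi=0$ of $\ell$ vanishes, because
$\int_0^\infty(1-4y+y^2)(1+y)^{-5}dy=0$. Therefore
\[
 \ell(z,w)=c'\sum_{\xi\in\Lambda_0^*\setminus0}
 |\xi|^4K_0(|\xi||z|)\cos(\xi\cdot w),\qquad c'>0,
\]
where $\Lambda_0^*$ is $2\pi$ times the dual lattice. Since $K_0$ is positive
and decreasing, (c) follows.

The six shortest vectors of $\Lambda_0^*$ have a common length $\varrho$. They
generate the lattice, and $\pm1$ and $\zeta$ permute them transitively. The
character $\xi\mapsto e^{i\xi\cdot w_0}$ has order three and is invariant under
$\zeta$. So $\cos(\xi\cdot w_0)=-\frac12$ for all six. Now (d) follows from
$K_0(y)\sim\sqrt{\pi/2y}\,e^{-y}$.
\end{proof}

For an axial configuration the model curvature therefore depends only on the
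real \emph{weights} $\lambda_e=\ell(x_e)$. It equals
\begin{equation}\label{eq:Theta}
 \Theta(\lambda)=\sum_e\lambda_e\sum_{a=1}^3b_a\,(\tau_a\otimes P_e)\,\eta_a(e),
 \qquad
 \eta_a(e)=i\sum_{r,s}(\tau_a)_{rs}\,dx_e^r\wedge d\bar x_e^s .
\end{equation}
We use this formula to define $\Theta(\lambda)$ for arbitrary real weights. The
forms $\eta_a(e)$ satisfy
\begin{equation}\label{eq:eta}
 \eta_a(e)\wedge\eta_{a'}(e)=-2\delta_{aa'}\,v_e,\qquad
 v_e=(i\,dz_e\wedge d\bar z_e)\wedge(i\,dw_e\wedge d\bar w_e).
\end{equation}

\section{Chern classes}\label{sec:chern}

\subsection{The top Chern form as a hyperdeterminant}
Let $\ee=(e_1,\dots,e_{2m})$ be a sequence of edges on $\{0,\dots,m\}$. Let
$\Pi_{\ee}(t_1,\dots,t_{2m})$ be the determinant of the matrix whose $j$th
column is $(\alpha_{e_j},t_j\alpha_{e_j})$, with the roots written in a basis
of the root lattice. By Laplace expansion,
\begin{equation}\label{eq:laplace}
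 \Pi_{\ee}=\sum_I\pm\prod_{j\in I}t_j,
\end{equation}
where $I$ runs over the subsets of $\{1,\dots,2m\}$ such that both $I$ and its
complement index spanning trees. Write $\langle f\rangle$ for the coefficient
of $t_1^2\cdots t_{2m}^2$ in $f$, and put
\[
 D_m(\lambda)=\frac1{(2m)!}\sum_{\ee}\lambda_{e_1}\cdots\lambda_{e_{2m}}\,
 \langle\Pi_{\ee}^4\rangle .
\]

\begin{lemma}\label{lem:hyperdet}
We have $c_{2m}(\Theta(\lambda))=(m+1)^4D_m(\lambda)\,\omega_0^{2m}/(2m)!$.
\end{lemma}
\begin{proof}
Take unitary coordinates $y^1,\dots,y^{2m}$ on $V_m$ and write
$\Theta_{pq}=\sum_{r,s}\mathsf R_{pqrs}\,i\,dy^r\wedge d\bar y^s$. Then
$\det\Theta=\Det(\mathsf R)\,\omega_0^{2m}/(2m)!$, where
\[
 \Det(\mathsf R)=\sum_{\pi_1,\pi_2,\pi_3\in S_{2m}}\sgn(\pi_1\pi_2\pi_3)
 \prod_p\mathsf R_{p,\pi_1(p),\pi_2(p),\pi_3(p)}
\]
is Cayley's hyperdeterminant. Suppose that $\mathsf R$ is written as a sum of
decomposable tensors. Then $(2m)!\Det(\mathsf R)$ is a sum over ordered choices
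of $2m$ summands. Each choice contributes the product of four determinants, one
for each tensor factor. In particular $\Det$ is unchanged by a substitution of
determinant one in any factor.

Here $\mathsf R=\sum_e\lambda_e\,\WW\otimes\alpha_e^{\otimes4}$. Let $f_1,f_2$
be the standard basis of $\C^2$. In the second and fourth factors substitute
$f_1\mapsto f_2$ and $f_2\mapsto-f_1$. By \eqref{eq:W}, this turns $\WW$ into
the sum of the six tensors with two factors $f_1$ and two factors $f_2$. That
sum is the coefficient of $t^2$ in $(f_1+tf_2)^{\otimes4}$. We obtain the
formula for $D_m$, with determinants taken in an orthonormal basis. The root
lattice has covolume $\sqrt{m+1}$, so each such determinant is
$\pm(m+1)\Pi_{\ee}$.
\end{proof}

If $e_1=e_2$, the first two columns span $\C^2\otimes\alpha_{e_1}$. Hence
\begin{equation}\label{eq:contract}
 \Pi_{\ee}=\pm(t_1-t_2)\,\Pi_{\ee'},
\end{equation}
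where $\ee'$ is the remaining sequence in the graph with $e_1$ contracted. If
$\ee'$ contains a loop, then $\Pi_{\ee'}=0$. Note also that the coefficient of
$t_1^2t_2^2$ in $(t_1-t_2)^4$ is $6$.

\subsection{Four points}
Let $K(\lambda)=\sum_{\mathcal T}\prod_{e\in\mathcal T}\lambda_e$, where
$\mathcal T$ runs over the spanning trees of the complete graph on
$\{0,\dots,m\}$.

\begin{proposition}[Four points]\label{prop:four}
$D_3(\lambda)=27K(\lambda)^2+72\prod_e\lambda_e$.
\end{proposition}
\begin{proof}
Let $n_{\ee}$ be the number of terms in \eqref{eq:laplace}. Counting ordered
pairs of spanning trees gives
\begin{equation}\label{eq:Ksquare}
 \frac1{6!}\sum_{\ee}\lambda_{e_1}\cdots\lambda_{e_6}\,n_{\ee}=K(\lambda)^2 .
\end{equation}

\emph{Sequences with a repeated edge.} Apply \eqref{eq:contract}. Four edges
remain on three vertices, so there is a loop or a pair of parallel edges. In
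the second case we contract again. It follows that $\Pi_{\ee}$ is zero or, up
to sign, a product of three differences in disjoint pairs of variables. In both
cases $\langle\Pi_{\ee}^4\rangle=27n_{\ee}$, since $6^3=27\cdot8$.

\emph{Sequences of six distinct edges.} Call the variables $t_j,t_j'$
$(j=1,2,3)$, where $t_j$ and $t_j'$ belong to opposite edges. The spanning
trees whose complement is a spanning tree are the twelve paths of length
three. Each consists of two opposite edges and one more edge. So $n_{\ee}=12$,
and the monomials of $\Pi_{\ee}$ are $t_jt_j't_l$ and $t_jt_j't_l'$ with
$l\neq j$.

Adding a common constant to all the variables is a row operation, so it does
not change $\Pi_{\ee}$. This determines the signs. The terms $t_jt_j't_l$ and
$t_lt_l't_j$ must have opposite signs, and likewise with either single variable
primed. The four signs attached to $t_jt_j'$ must sum to zero. Put
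$s_j=t_j+t_j'$ and $p_j=t_jt_j'$. We find
\[
 \pm\Pi_{\ee}=p_1L_1+s_1L_2+L_3,\qquad
 L_1=s_2-s_3,\quad L_2=p_3-p_2,\quad L_3=p_2s_3-p_3s_2 .
\]
The coefficient of $t_j^2t_j'^2$ is $1$ in $p_j^2$, it is $2$ in $p_js_j^2$,
and it is $6$ in $s_j^4$. Extracting first in the pair $j=1$ and then in the
other two pairs gives
\[
 \langle\Pi_{\ee}^4\rangle
 =6\langle L_1^2L_3^2\rangle+24\langle L_1L_2^2L_3\rangle+6\langle L_2^4\rangle
 =6\cdot28+24\cdot8+6\cdot6=396 .
\]
Thus $\langle\Pi_{\ee}^4\rangle=27n_{\ee}+72$ for these $6!$ sequences. The
proposition follows from \eqref{eq:Ksquare}.
\end{proof}

\subsection{Negative configurations}

\begin{lemma}[Adding a point]\label{lem:add}
Fix weights $\lambda$ on $\{0,\dots,m\}$, and give the edge $\{j,m+1\}$ the
weight $\lambda_j'$. As $\lambda'\to0$,
\[
 D_{m+1}(\lambda,\lambda')
 =3\Bigl(\sum_j\lambda_j'\Bigr)^2D_m(\lambda)+O(|\lambda'|^3).
\]
\end{lemma}
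\begin{proof}
By \eqref{eq:laplace}, a sequence contributes only if at least two of its
entries meet the new vertex. Suppose that exactly two do, with variables $t$
and $t'$. Then the matrix is block triangular. Its determinant is $\pm(t-t')$
times the determinant of the remaining sequence. The constant is
$6\binom{2m+2}{2}(2m)!/(2m+2)!=3$.
\end{proof}

\begin{proposition}\label{prop:chern-negative}
For every $k\geq3$ there is a configuration $\xx$ of $k+1$ points with
$c_{2k}[\xx]<0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:hyperdet} we need an axial configuration with $D_k<0$.

\emph{The case $k=3$.} For $r>0$ take
\[
 x_0=(0,w_0),\qquad x_j=(r\zeta^j,0)\quad(j=1,2,3).
\]
The edges of the triangle have weight $a=\ell(\sqrt3\,r,0)>0$, and the edges at
$x_0$ have weight $b=\ell(r,w_0)$. The matrix-tree theorem gives
$K=b(b+3a)^2$.

By Lemma~\ref{lem:weight}(b) and (c), the quantity $b+3a$ is positive for
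small $r$. By part (d), for large $r$ we have $b<0$ and $a/b\to0$, so $b+3a$ is
negative. Fix $r$ with $b=-3a$. Then $K=0$, and Proposition~\ref{prop:four}
gives $D_3=72a^3b^3<0$.

\emph{The induction.} Suppose that $D_m<0$ for a configuration consisting of
$x_0,\dots,x_3$ and possibly further points with $w=0$. Add the point $(L,0)$
and let $L\to+\infty$. All the new weights $\lambda_j'$ tend to zero, and all
except $\lambda_0'=\ell(L,w_0)$ are positive. We have
$\lambda_3'=\ell(L-r,0)\geq\ell(L,0)$. So Lemma~\ref{lem:weight}(d) gives
$|\lambda_0'|\leq\frac23\lambda_3'$ for large $L$, and then
\[
 \sum_j\lambda_j'\geq\tfrac15\sum_j|\lambda_j'|>0 .
\]
By Lemma~\ref{lem:add}, $D_{m+1}<0$ for large $L$.
\end{proof}

\section{Chern characters}\label{sec:character}

Put $\nu_a=b_a^2$, so that $(\nu_1,\nu_2,\nu_3)=(\frac14,\frac14,1)$, and put
$\nu=\sum_a\nu_a=\frac32$. The relations between the Pauli matrices give
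\begin{equation}\label{eq:pauli}
 \sum_a\nu_a\tau_a\tau_a=\nu,\qquad
 \sum_a\nu_a\tau_a\tau_{a'}\tau_a=(2\nu_{a'}-\nu)\tau_{a'},\qquad
 \sum_{a,a'}\nu_a\nu_{a'}\tau_a\tau_{a'}\tau_a\tau_{a'}=0 .
\end{equation}
The last identity holds because $2\sum_a\nu_a^2=\frac94=\nu^2$.

\subsection{The class $\ch_4$}
Let $\Gamma_p$ be the matrix, indexed by edges, with entries
$(\alpha_e\cdot\alpha_f)^p$. Let $\mathsf L$ be the diagonal matrix of the
weights.

\begin{lemma}\label{lem:ch4}
For $m\geq2$,
\[
 \tr\Theta(\lambda)^4\wedge\frac{\omega_0^{2m-4}}{(2m-4)!}
 =36\Bigl(\tr(\mathsf L\Gamma_3\mathsf L\Gamma_1)^2
 -\tr(\mathsf L\Gamma_2)^4\Bigr)\frac{\omega_0^{2m}}{(2m)!}.
\]
\end{lemma}
\begin{proof}
Consider four $(1,1)$-forms with matrices $B_1,\dots,B_4$ in unitary
coordinates. Their product with $\omega_0^{2m-4}/(2m-4)!$ is the volume form
times $\sum_{\pi\in S_4}\sgn(\pi)\tr_\pi(B)$. Here $\tr_\pi$ is the product,
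over the cycles of $\pi$, of the traces of the corresponding products of the
$B_j$. The form $\eta_a(e)$ has matrix $\tau_a\otimes P_e$. So the number to be
computed is $\sum_\pi\sgn(\pi)\,\mathsf s(\pi)\,\mathsf t(\pi)$, where
\begin{align*}
 \mathsf s(\pi)&=\sum_{a_1,\dots,a_4}b_{a_1}\cdots b_{a_4}\,
 \tr(\tau_{a_1}\cdots\tau_{a_4})\,\tr_\pi(\tau_{a_1},\dots,\tau_{a_4}),\\
 \mathsf t(\pi)&=\sum_{e_1,\dots,e_4}\lambda_{e_1}\cdots\lambda_{e_4}\,
 \tr(P_{e_1}\cdots P_{e_4})\,\tr_\pi(P_{e_1},\dots,P_{e_4}).
\end{align*}
If $\pi$ has a fixed point, then $\mathsf s(\pi)=0$. For the other
permutations use
\[
 \tr(\tau_a\tau_b)=2\delta_{ab},\qquad
 \tr(\tau_a\tau_b\tau_c\tau_d)
 =2(\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\]
Two pairings of the four indices contract to $\nu^2=\frac94$ if they are equal,
and to $\sum_a\nu_a^2=\frac98$ otherwise. This gives $\mathsf s(\pi)=18$ for
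\[
 \pi=(1234),\ (4321),\ (12)(34),\ (14)(23),
\]
and $\mathsf s(\pi)=0$ for all other $\pi$. Finally,
$\mathsf t(\pi)=\tr(\mathsf L\Gamma_2)^4$ for these two $4$-cycles, and
$\mathsf t(\pi)=\tr(\mathsf L\Gamma_3\mathsf L\Gamma_1)^2$ for these two
involutions.
\end{proof}

\begin{proposition}\label{prop:ch4-negative}
There is a configuration $\xx$ of four points with $\ch_4[\xx]<0$.
\end{proposition}
\begin{proof}
Take the four points $(0,w)$ with $2w=0$ in $E$. The configuration is axial.
Multiplication by $\zeta$ permutes the three nonzero points of order two. So
all six weights are equal, and they are positive by
Lemma~\ref{lem:weight}(b). By homogeneity we may take $\mathsf L=1$.

The eigenvalues of $\Gamma_1$ are $4,4,4,0,0,0$, and $\Gamma_3=\Gamma_1+6$.
Hence $\tr(\Gamma_3\Gamma_1)^2=3\cdot40^2=4800$. The matrix $\Gamma_2-4$ is the
adjacency matrix of the octahedron, so the eigenvalues of $\Gamma_2$ are
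$8,4,4,4,2,2$. Hence $\tr\Gamma_2^4=4896$. Now apply Lemma~\ref{lem:ch4}.
\end{proof}

\subsection{Polygons}
Let $k\geq3$. Suppose that the nonzero weights are exactly those of the $k+1$
edges of the cycle through $0,1,\dots,k$. Index these edges by $\Z/(k+1)$,
orient them cyclically, and put $y_e=1/\lambda_e$. The product $v$ of the forms
$v_e$ over any $k$ of these edges is a positive volume form on $V_k$. It does
not depend on the omitted edge.

\begin{proposition}[Chern character of a cycle]\label{prop:cycle}
We have
$(-1)^k\tr\Theta(\lambda)^{2k}=2^{k+1}k\,\bigl(\prod_e\lambda_e^2\bigr)\,Q(y)\,v$,
where
\begin{equation}\label{eq:Q}
 Q(y)=8\nu^k\sum_ey_e^2+(-2)^{k+1}\nu^k\sum_{e<f}y_ey_f
 +\theta_k\sum_ey_ey_{e+1},\qquad
 \theta_k=(-1)^{k-1}+2^{2-k}.
\end{equation}
\end{proposition}
\begin{proof}
Expand the trace by \eqref{eq:Theta} as a sum over words $e_1\cdots e_{2k}$. A
word carries the \emph{root factor} $\prod_j\alpha_{e_j}\cdot\alpha_{e_{j+1}}$,
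read cyclically. Each factor is $2$ for equal edges, $-1$ for adjacent edges
and $0$ otherwise. So only closed walks on $\Z/(k+1)$ with steps $0,\pm1$
contribute. Their winding number is $0$ or $\pm1$, because $2k<2(k+1)$.

A product of three forms $\eta_a(e)$ with the same $e$ vanishes, so no letter
occurs more than twice. Hence either one letter is missing and the others occur
twice, or two letters $e,f$ occur once and the others occur twice. In the
second case $dx_e=-dx_f$ modulo the differentials of the other edges.

Pair the two occurrences of each repeated letter, and in the second case pair
$e$ with $f$. By \eqref{eq:eta}, the word contributes the product of
$(-2)^kv$, its monomial in $\lambda$, its root factor, and a \emph{Pauli
factor}. The Pauli factor is the trace of the product of Pauli matrices in
which each pair carries a common index $a$, summed with weights $\nu_a$. It
equals $2\nu^k$ if no two pairs cross.

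Each cyclic word below has $2k$ distinct rotations. It remains to show that the
products of the root and Pauli factors, summed over cyclic words, give $Q$.

\smallskip\noindent
\emph{A missing letter.} The walk runs along a path of $k$ letters
$g_1,\dots,g_k$. Each interior letter is visited once on the way out and once
on the way back. So the cyclic word is
\[
 g_1g_1g_2\cdots g_{k-1}g_kg_kg_{k-1}\cdots g_2 .
\]
Its root factor is $4$ and no pairs cross. This gives the first sum in
\eqref{eq:Q}.

\smallskip\noindent
\emph{Two single letters, winding number $\pm1$.} Start at $e$ and lift the
walk to $\Z$. It goes once around the cycle. Suppose that it steps backwards,
say from $g+1$ to $g$ in a walk of winding number $+1$. Since each letter
occurs at most twice, the word then contains the block $g,g+1,g,g+1$. The Pauli
factor vanishes by the last identity in \eqref{eq:pauli}.

There remains one monotone word in each direction, in which every repeated
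letter occurs twice in succession. Its root factor is $(-1)^{k+1}2^{k-1}$ and
no pairs cross. The two directions together give the second sum.

\smallskip\noindent
\emph{Two single letters, winding number $0$.} The lifted walk covers an
interval of at least $k+1$ integers, and it visits each interior one at least
twice. Its length is $2k$. So the interval has exactly $k+1$ elements and its
endpoints are visited once. Thus $e$ and $f$ are adjacent, and the cyclic word
is
\[
 e\,g_1\cdots g_{k-1}\,f\,g_{k-1}\cdots g_1 .
\]
Its root factor is $1$. By the second identity in \eqref{eq:pauli}, its Pauli
factor is $2\sum_a\nu_a(2\nu_a-\nu)^{k-1}=\theta_k$. This gives the third sum.
\end{proof}

\begin{proposition}\label{prop:ch-negative}
For every $k\geq3$ there is a configuration $\xx$ of $k+1$ points with
$(-1)^k\ch_{2k}[\xx]<0$.
\end{proposition}
\begin{proof}
The form $\tr\Theta(\lambda)^{2k}$ is a homogeneous polynomial in $\lambda$. So
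it suffices to find weights on the cycle with $Q<0$ that are a limit of
positive multiples of the weights of axial configurations.

\emph{The case of even $k$.} Take all $\lambda_e=1$. Then
\[
 Q=(k+1)\bigl(\nu^k(8-2^kk)+\theta_k\bigr),
\]
which is negative because $k\geq4$ and $\theta_k<0$. To realize these weights,
place the points at the vertices of a regular polygon of side $L$ in
$\C\times\{0\}$. The diagonals have length at least $\sqrt2\,L$. By
Lemma~\ref{lem:weight}(d), as $L\to\infty$ the weights divided by $\ell(L,0)$
tend to $1$ on the sides and to $0$ on the diagonals.

\emph{The case of odd $k$.} Now $k+1$ is even. Take $\lambda_e=(-1)^e$. Then
$\sum_{e<f}y_ey_f=-(k+1)/2$, so
\[
 Q=(k+1)\bigl(\nu^k(8-2^k)-\theta_k\bigr),
\]
which is negative because $k\geq3$ and $\theta_k>0$.

For the $z$-coordinates take the vertices of an equiangular polygon whose sides
have lengths $L$ and $L-\varrho^{-1}\log2$ alternately. Choose the
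$w$-coordinates in $\{0,\pm w_0\}$ so that they agree at the ends of each long
side and differ at the ends of each short side. This is possible because a
cycle of length $(k+1)/2\geq2$ has a proper coloring with three colors. By
Lemma~\ref{lem:weight}(d), the weights divided by $\ell(L,0)$ tend to $1$ on
the long sides, to $-1$ on the short sides and to $0$ on the diagonals.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\geq3$. For $3\leq k\leq n$, Propositions~\ref{prop:chern-negative}
and~\ref{prop:ch-negative} give configurations of $k+1\leq n+1$ points at which
$c_{2k}$ and $(-1)^k\ch_{2k}$ are negative.
Proposition~\ref{prop:ch4-negative} gives a configuration of $4\leq n+1$ points
at which $\ch_4$ is negative.

These are finitely many configurations. Apply Proposition~\ref{prop:transfer}
to all of them, choosing first one large $R$ and then one small $t$. The form
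$\omega_t$ on $K_n(A_R)$ has the required properties.
\end{proof}

\begin{remark}
The Ricci-flat metric depends continuously, in the $C^\infty$ topology, on the
complex structure and the K\"ahler class. The conclusion of
Theorem~\ref{thm:main} therefore holds on a nonempty open set of hyperk\"ahler
metrics of generalized Kummer type.
\end{remark}

\begin{remark}[What remains open]
The proof says nothing about the signs of the Fujiki constants themselves. So
the questions of \cite{OSV} and the integrated conjecture of \cite{BS} are not
affected. We also do not know whether Conjecture~\ref{conj:BS} fails on a
compact manifold when $n=2$, or for the class $c_4$.
Example~\ref{ex:algebraic} shows that the inequality for $c_4$ does fail for
algebraic curvature tensors.
\end{remark}

\section{Examples and checks}\label{sec:checks}

\subsection{One edge}
For $m=1$ we have $D_1=3\lambda^2$, so Lemma~\ref{lem:hyperdet} gives
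$c_2=48\lambda^2\,\omega_0^2/2$. Directly from \eqref{eq:Theta} and
\eqref{eq:eta}, the determinant of $\Theta$ is $4\lambda^2\cdot2\nu\,v_e$, and
$v_e=4\,\omega_0^2/2$. The two values agree, and they have the sign required by
the first row of Table~\ref{tab:known}.

\subsection{Three points}
For $m=2$, any four edges include a repeated one. The first half of the proof
of Proposition~\ref{prop:four} then gives
\[
 D_2=9(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)^2 .
\]
Lemma~\ref{lem:ch4} gives
\begin{equation}\label{eq:triangle}
 \tr\Theta(\lambda)^4=2592\Bigl(\sum_{i<j}\lambda_i^2\lambda_j^2
 -\lambda_1\lambda_2\lambda_3(\lambda_1+\lambda_2+\lambda_3)\Bigr)
 \frac{\omega_0^4}{4!}.
\end{equation}
Both expressions are nonnegative for all real weights. So axial configurations
give no counterexample when $n=2$. This is the reason for the hypothesis
$n\geq3$.

Formula \eqref{eq:triangle} can also be compared with
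Proposition~\ref{prop:cycle}, which was proved by a different method. Setting
$k=2$ in \eqref{eq:Q} gives $\theta_2=0$ and
$Q=18\bigl(\sum y_e^2-\sum_{e<f}y_ey_f\bigr)$. Since $v=9\,\omega_0^4/4!$ and
$16\cdot18\cdot9=2592$, we recover \eqref{eq:triangle}.

\subsection{An algebraic example in complex dimension four}

\begin{example}\label{ex:algebraic}
Make the substitution from the proof of Lemma~\ref{lem:hyperdet} in the second
and fourth factors. The algebraic curvature tensors of hyperk\"ahler type on
$\C^2\oplus\C^2$ then become the symmetric $4$-tensors fixed by $J$. Let
$f_1,f_2$ and $f_3,f_4$ be the standard bases of the two summands. Let $\WW'$,
$\WW''$ and $\mathsf X$ be the sums of the distinct arrangements of
$f_1f_1f_2f_2$, of $f_3f_3f_4f_4$ and of $f_1f_2f_3f_4$. All three are fixed by
$J$. For real $a,b,c$,
\[
 \Det(a\WW'+b\WW''+c\mathsf X)=9a^2b^2+48\,abc^2+24c^4 .
\]
Indeed, every nonzero product of four determinants that occurs equals $+1$. The
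first coefficient is $3\cdot3$. For the second, choose a term of $\WW'$ and a
term of $\WW''$. Twelve of the $36$ choices have four ordered completions by
two terms of $\mathsf X$, and the other $24$ have two. This gives
$(48+48)/2=48$. The third coefficient is $576/4!$, where $576$ is the number of
Latin squares of order four.

At $(a,b,c)=(-2,1,1)$ the value is $-36$. Adding a flat summand gives, in every
dimension $2n\geq4$, an algebraic curvature tensor of hyperk\"ahler type for
which the density of $c_4$ is negative.
\end{example}

\end{document}
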